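\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sid}{Sid}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Hi}{\mathcal H_\infty}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{General multipliers of bounded Dirichlet series and Bohr's inequality on factorially many monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study arbitrary $\ell_1$-multipliers $(b_n)$ of the space $\Hi$ of bounded Dirichlet series, with no multiplicativity assumption. They are governed by the density condition that $\sum|b_n|^2$, taken over the integers built from any $k$ primes, is $O(k)$. The condition is sufficient with the weight $d(n)^{1/2}\Omega(n)^{1+\varepsilon}$ and necessary with the weight $\log^{-1/2-\varepsilon}(1+\Omega(n))$. Both exponents $1/2$ are optimal. This solves Bohr's absolute convergence problem for series supported on any prescribed set of integers. We also construct a set $A$ that contains at least $\lceil k/8\rceil!$ integers built from the first $k$ primes and satisfies $\sum_{n\in A}|a_n|\le2\|D\|_\infty$ for all $D=\sum a_nn^{-s}\in\Hi$. The construction shows that Kislyakov's bound $\sqrt{n\log m}$ for multipliers of degree $m$ in $n$ variables is sharp whenever $\lfloor n/2\rfloor!\ge n\log m$.
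\end{abstract}

\section{Introduction}

Let $\Hi$ be the Banach space of ordinary Dirichlet series $D=\sum a_nn^{-s}$ that define bounded holomorphic functions on the right half plane. Bohr \cite{Bo} proved that
\begin{equation}\label{bohr}
\sum_{p\text{ prime}}|a_p|\le\|D\|_\infty .
\end{equation}
A sequence $(b_n)$ is an \emph{$\ell_1$-multiplier} of $\Hi$ if $\sum|a_nb_n|<\infty$ for every $D\in\Hi$. Thus the indicator of the primes is a multiplier. So is $n^{-1/2}\exp(c\sqrt{\log n\log\log n})$ for $c<1/\sqrt2$, by \cite{DFOOS}.

Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite{BDFMS} described the completely multiplicative multipliers up to a boundary case. With $(z_j^*)$ the decreasing rearrangement of $(|b_p|)_p$, and all $|b_p|<1$, the answer depends on whether $\limsup_k(\log k)^{-1}\sum_{j\le k}z_j^{*2}$ is below or above $1$. Neither of the two examples above is multiplicative, and our aim is to treat all sequences.

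For a finite set $P$ of primes, let $\langle P\rangle$ be the set of integers $n\ge2$ whose prime factors lie in $P$. Put
\begin{equation}\label{dens}
\Delta(b)=\sup_{P\ne\emptyset}\Big(\frac1{|P|}\sum_{n\in\langle P\rangle}|b_n|^2\Big)^{1/2}.
\end{equation}
As usual, $d(n)$ is the number of divisors of $n$, and $\Omega(n)$ is the number of its prime factors counted with multiplicity. Our first main result says that, for every $\varepsilon>0$,
\begin{equation}\label{main}
\Delta\big(\Omega^{1+\varepsilon}d^{1/2}b\big)<\infty
\ \Rightarrow\ b\text{ is a multiplier}\ \Rightarrow\
\Delta\Big(\frac{b}{\log^{1/2+\varepsilon}(1+\Omega)}\Big)<\infty,
\end{equation}
and that neither exponent $1/2$ can be lowered. Both weights are $n^{o(1)}$. Hence \eqref{main} determines the abscissa beyond which $(b_nn^{-\sigma})$ is a multiplier, for every $b$. It also gives the width of Bohr's strip for series supported on an arbitrary set.

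Conditions of this type are known for multilinear forms of a fixed degree. They go back to Varopoulos \cite{Va}; see also Pisier \cite{Pi} and Blei \cite{Bl}. The necessary condition in \eqref{main} is a reformulation of a theorem of Kislyakov \cite{Ki}, which Defant, Masty{\l}o and P\'erez Hern\'andez \cite{DMP} derived from the Kahane--Salem--Zygmund inequality. What we add is a converse valid in all degrees, together with the optimality of the weights.

The optimality of the logarithm is the less expected part. In one and two variables the logarithm is not there: by theorems of Paley and Kislyakov \cite{Ki}, every $\ell_1$-multiplier of the disc or bidisc algebra is square summable. Together with \eqref{bohr}, this suggests that a multiplier should carry mass $O(k)$ on the integers built from $k$ primes. Our second main result shows that this is very far from true. There is a set $A\subset\N$ with
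\begin{equation}\label{fact}
\sum_{n\in A}|a_n|\le2\|D\|_\infty\quad(D\in\Hi),\qquad
|A\cap\langle p_1,\dots,p_k\rangle|\ge\lceil k/8\rceil!\quad(k\ge3),
\end{equation}
where $p_j$ is the $j$th prime. In particular, a version of the Paley--Kislyakov theorem in $n$ variables would need a constant of size at least $\frac12\sqrt{\lfloor n/2\rfloor!}$.

These results fall short of a complete solution in two respects. First, \eqref{main} is not an exact characterization, and for completely multiplicative sequences the theorem of \cite{BDFMS} is more precise. Second, we do not decide whether the constant just mentioned is finite in every dimension.

Section 2 proves the power series form of \eqref{main}. Section 3 contains the construction behind \eqref{fact}. Section 4 returns to Dirichlet series. The letters $c$ and $C$ denote positive absolute constants.

\section{Multipliers of $H_\infty$-functions in infinitely many variables}

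Let $H_\infty(B_{c_0})$ be the space of bounded holomorphic functions on the open unit ball of $c_0$, and let $c_\alpha(f)$ be the monomial coefficients of $f$. For a multi-index $\alpha$ we write
\[
|\alpha|=\sum_j\alpha_j,\qquad \supp\alpha=\{j:\alpha_j\ge1\},\qquad d(\alpha)=\prod_j(\alpha_j+1)\le2^{|\alpha|}.
\]
The constant term plays no role, so all families $\xi=(\xi_\alpha)$ are indexed by $\alpha\ne0$. Define
\[
\|\xi\|_\M=\sup_{\|f\|_\infty\le1}\sum_\alpha|\xi_\alpha c_\alpha(f)|,\qquad
\Delta(\xi)=\sup_S\Big(\frac1{|S|}\sum_{\supp\alpha\subset S}|\xi_\alpha|^2\Big)^{1/2},
\]
where $S$ runs over the finite nonempty subsets of $\N$. Both quantities are norms, both increase with $|\xi|$, and both equal their supremum over the finite truncations of $\xi$. By the closed graph theorem, $\xi$ is an $\ell_1$-multiplier of $H_\infty(B_{c_0})$ exactly when $\|\xi\|_\M<\infty$.

\subsection{Statement of the results}

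\begin{theorem}\label{degree}
If $\xi$ is supported on $\{1\le|\alpha|\le m\}$, then
\[
\frac{c}{\sqrt{\log(m+1)}}\,\Delta(\xi)\le\|\xi\|_\M\le e\,m\,\Delta(d^{1/2}\xi)\le e\,m\,2^{m/2}\Delta(\xi).
\]
Moreover, for each $m\ge2$ there is a nonzero, finitely supported $\xi$ on $\{|\alpha|=m\}$ with $\|\xi\|_\M\ge c\,m^{-1/4}2^{m/2}\Delta(\xi)$.
\end{theorem}

Suppose that $\xi$ lives on $\{|\alpha|=m\}$. At most $|S|^m$ of these indices are supported in $S$, so H\"older's inequality gives $\Delta(\xi)\le\|\xi\|_{2m/(m-1)}$. By duality, Theorem~\ref{degree} therefore contains the hypercontractive Bohnenblust--Hille inequality of \cite{DFOOS}. The constants in that inequality are now known to be subexponential \cite{BPS}, and even polynomial \cite{PT}. The last assertion of the theorem shows that no such improvement is possible for the density norm.

\begin{theorem}\label{general}
Let $\varepsilon>0$.
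\begin{enumerate}
\item If $\Delta(|\alpha|^{1+\varepsilon}d^{1/2}\xi)<\infty$, then $\|\xi\|_\M<\infty$.
\item If $\|\xi\|_\M<\infty$, then $\Delta(\log^{-1/2-\varepsilon}(1+|\alpha|)\,\xi)<\infty$.
\item Let $0\le\theta<1/2$. Statement \emph{1} becomes false if $d^{1/2}$ is replaced by $d^\theta$, whichever power of $|\alpha|$ is used. Statement \emph{2} becomes false if $1/2+\varepsilon$ is replaced by $\theta$.
\end{enumerate}
\end{theorem}

\subsection{The probabilistic device}

We use the Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Ka} in the following form. For scalars $a_\alpha$, with $\alpha\in\N_0^n$ and $|\alpha|\le m$, there are signs $\varepsilon_\alpha=\pm1$ such that
\begin{equation}\label{ksz}
\sup_{z\in\D^n}\Big|\sum_\alpha\varepsilon_\alpha a_\alpha z^\alpha\Big|\le C\sqrt{n\log(m+1)}\,\Big(\sum_\alpha|a_\alpha|^2\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of the lower estimate in Theorem~\ref{degree}]
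This is the argument of \cite{DMP}. Fix $S$, and apply \eqref{ksz} to $a_\alpha=|\xi_\alpha|$ for $\supp\alpha\subset S$. With $\Sigma=\sum_{\supp\alpha\subset S}|\xi_\alpha|^2$, testing $\xi$ on the resulting polynomial gives
\[
\Sigma\le C\|\xi\|_\M\sqrt{|S|\log(m+1)\,\Sigma}.\qedhere
\]
\end{proof}

\subsection{Tools}

The first lemma is a form of the splitting principle behind Varopoulos' theorem.

\begin{lemma}\label{split}
For finitely supported families $\eta$ and $u$,
\[
\sum_\alpha|\eta_\alpha u_\alpha|\le\Delta(\eta)\sum_j\Big(\sum_{\alpha_j\ge1}|u_\alpha|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $y_j=(\sum_{\alpha_j\ge1}|u_\alpha|^2)^{1/2}$ and $y(\alpha)=\min_{j\in\supp\alpha}y_j$. Only the indices with $u_\alpha\ne0$ matter, and for these $y(\alpha)>0$. Let $S_t=\{j:y_j>t\}$. Then $y(\alpha)>t$ exactly when $\supp\alpha\subset S_t$, so
\[
\sum_\alpha|\eta_\alpha|^2y(\alpha)=\int_0^\infty\sum_{\supp\alpha\subset S_t}|\eta_\alpha|^2\,dt\le\Delta(\eta)^2\sum_jy_j .
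\]
On the other hand,
\[
\sum_{u_\alpha\ne0}\frac{|u_\alpha|^2}{y(\alpha)}\le\sum_{y_j>0}\frac1{y_j}\sum_{\alpha_j\ge1}|u_\alpha|^2=\sum_jy_j .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The second tool is Helson's inequality \cite{He}. For $g$ holomorphic near $\overline\D^n$, and with normalized Haar measure on $\T^n$,
\begin{equation}\label{helson}
\Big(\sum_\beta\frac{|c_\beta(g)|^2}{d(\beta)}\Big)^{1/2}\le\int_{\T^n}|g| .
\end{equation}
It yields a mixed-norm estimate related to those in \cite{DFOOS,BDFMS}.

\begin{lemma}\label{mixed}
For $f\in H_\infty(\D^n)$ and $m\ge1$,
\[
\sum_{j=1}^n\Big(\sum_{\alpha_j\ge1,\ |\alpha|\le m}\frac{|c_\alpha(f)|^2}{d(\alpha)}\Big)^{1/2}\le e\,m\,\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $r=1-1/m$, so that $r^{m-1}\ge1/e$. For $w,u\in\T^n$, the function $\zeta\mapsto f(rw+\zeta u)$ is bounded by $\|f\|_\infty$ on $|\zeta|<1/m$. Apply Cauchy's estimate at $\zeta=0$ and optimize over $u$. This gives
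\[
\sum_j|\partial_jf(rw)|\le m\|f\|_\infty .
\]
The function $w\mapsto\partial_jf(rw)$ has the coefficient $\alpha_jr^{|\alpha|-1}c_\alpha(f)$ at the index $\alpha-e_j$, and $d(\alpha-e_j)\le d(\alpha)$. By \eqref{helson}, the $j$th summand in the lemma is at most $e\int_{\T^n}|\partial_jf(rw)|\,dw$. Now sum over $j$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{degree}]
We may assume that $\xi$ is finitely supported, and restrict $f$ to finitely many variables. Apply Lemma~\ref{split} with $\eta=d^{1/2}\xi$ and with $u_\alpha=c_\alpha(f)d(\alpha)^{-1/2}$ for $|\alpha|\le m$. Then use Lemma~\ref{mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}, statements 1 and 2]
Let $\xi^{(k)}$ be the restriction of $\xi$ to $2^k\le|\alpha|<2^{k+1}$. By Theorem~\ref{degree},
\[
\|\xi^{(k)}\|_\M\le2e\,2^{-k\varepsilon}\Delta(|\alpha|^{1+\varepsilon}d^{1/2}\xi),
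\]
which is summable over $k\ge0$. This proves 1.

For 2, restrict $\xi$ to $2^{k-1}\le\log(1+|\alpha|)<2^k$, where $k\ge0$. By Theorem~\ref{degree}, this piece has density norm at most $C2^{k/2}\|\xi\|_\M$. The weight on it is at most $2^{-(k-1)(1/2+\varepsilon)}$, and we sum again.
\end{proof}

\subsection{Dismissing smaller weights}

\begin{proof}[Proof of the last assertion of Theorem~\ref{degree}]
Let $l=m-1$ and $Q(z)=k^{-l/2}(z_1+\dots+z_k)^l$. The sums $k^{-1/2}(z_1+\dots+z_k)$ have uniformly bounded moments on $\T^k$, and they converge in law to a standard complex Gaussian. Hence $\|Q\|_2^2\to l!$ and $\|Q\|_1\to\Gamma(l/2+1)$ as $k\to\infty$. By Stirling's formula we can fix $k$ with
\[
\|Q\|_2\ge c\,m^{-1/4}2^{m/2}\|Q\|_1 .
\]
Let $\zeta_1,\dots,\zeta_J$ be the points of $\T^k$ whose coordinates are $L$th roots of unity. For large $L$, uniform continuity gives $J^{-1}\sum_j|Q(\zeta_jz)|\le2\|Q\|_1$ for all $z\in\T^k$, where products are taken coordinatewise. So the $m$-homogeneous polynomial
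\[
f=\sum_{j=1}^Jz_{k+j}\,Q\big(\zeta_j(z_1,\dots,z_k)\big)
\]
satisfies $\|f\|_\infty\le2J\|Q\|_1$.

For $\beta\in\N_0^k$ and $1\le j\le J$, put $\xi_{\beta+e_{k+j}}=|c_\beta(Q)|/\|Q\|_2$, and let $\xi$ vanish elsewhere. The indices involving the variable $k+j$ carry total square mass $1$, so $\Delta(\xi)\le1$. Finally, $\sum|\xi_\alpha c_\alpha(f)|=J\|Q\|_2$, whence $\|\xi\|_\M\ge\|Q\|_2/(2\|Q\|_1)$.
\end{proof}

Denote the family just constructed by $\xi^{[m]}$. For $\theta<\theta'<1/2$, put $\xi=\sum_{m\ge2}2^{-\theta'm}\xi^{[m]}$. Then for every $a\ge0$,
\[
\Delta(|\alpha|^ad^\theta\xi)\le\sum_mm^a2^{(\theta-\theta')m}<\infty,
\]
while $\|\xi\|_\M\ge2^{-\theta'm}\|\xi^{[m]}\|_\M\to\infty$. This proves the first half of Theorem~\ref{general}, statement 3. The second half is proved at the end of the next section.

\section{Multipliers in finitely many variables}

Let $\lambda(n,m)$ be the supremum of $\|\xi\|_2$ over all $\xi$ with $\|\xi\|_\M\le1$ that are supported on $\{\alpha\in\N_0^n:1\le|\alpha|\le m\}$. Kislyakov's estimate, in the form given by Theorem~\ref{degree}, is $\lambda(n,m)^2\le Cn\log m$.

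\begin{theorem}\label{finite}
For all $n\ge1$ and $m\ge2$,
\[
c\min\{n\log m,\ \lfloor n/2\rfloor!\}\le\lambda(n,m)^2\le Cn\log m .
\]
Moreover, for every $r\ge1$ there is a set $\Lambda_r\subset\N_0^{2r}$ of $r!$ indices such that $\sum_{\alpha\in\Lambda_r}|c_\alpha(f)|\le2\|f\|_\infty$ for all $f\in H_\infty(\D^{2r})$.
\end{theorem}

The two bounds match as soon as $n$ exceeds a constant multiple of $\log\log m/\log\log\log m$. We stress that $f$ is arbitrary here: its spectrum is not required to lie in $\Lambda_r$. Ordinary lacunarity does not suffice for such an inequality, as the theorems of Paley and Kislyakov show.

\subsection{Rigid sets}

Call a finite set $\Lambda$ of multi-indices \emph{rigid} if the following holds: whenever $\gamma\in\{-1,0,1\}^\Lambda$ satisfies
\[
\sum_{\alpha\in\Lambda}\gamma_\alpha\le1\qquad\text{and}\qquad\sum_{\alpha\in\Lambda}\gamma_\alpha\alpha\ge0\ \text{ in every coordinate},
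\]
then $\gamma$ is zero or one of the standard basis vectors. The \emph{degree} of $\Lambda$ is $\max_{\alpha\in\Lambda}|\alpha|$.

The set $\{e_1,\dots,e_N\}$ is rigid, and subsets of rigid sets are rigid. A finite union of rigid sets in disjoint groups of variables is rigid as well. Indeed, each group on which $\gamma\neq0$ must contribute at least $1$ to $\sum\gamma_\alpha$, so there is at most one such group.

The next lemma is the classical Riesz product argument, with one extra variable that selects total degree one.

\begin{lemma}\label{riesz}
If $\Lambda\subset\N_0^n$ is rigid, then $\sum_{\alpha\in\Lambda}|c_\alpha(f)|\le2\|f\|_\infty$ for all $f\in H_\infty(\D^n)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon_\alpha\in\T$ with $\overline{\varepsilon_\alpha}c_\alpha(f)=|c_\alpha(f)|$. On $\T^n\times\T$ consider the nonnegative function
\[
R(z,\zeta)=\prod_{\alpha\in\Lambda}\big(1+\re(\varepsilon_\alpha\zeta z^\alpha)\big)
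=\sum_\gamma2^{-\sum|\gamma_\alpha|}\,\varepsilon^\gamma\,\zeta^{\sum\gamma_\alpha}\,z^{\sum\gamma_\alpha\alpha}.
\]
By rigidity, only $\gamma=0$ contributes to its mean, so $\int R=1$. A term contributes to $\int f(z)\zeta\overline{R(z,\zeta)}$ only if $\sum\gamma_\alpha=1$ and $\sum\gamma_\alpha\alpha\ge0$, that is, only if $\gamma$ is a basis vector. This integral therefore equals $\frac12\sum_{\alpha\in\Lambda}|c_\alpha(f)|$, and its modulus is at most $\|f\|_\infty$.
\end{proof}

The key step multiplies the size of a rigid set by $r$. Each of the $r$ copies receives a private pair of variables, which forces all but one copy to disappear from any admissible $\gamma$. The surviving copy can then reuse the pairs of the others at a lower scale.

\begin{lemma}\label{amplify}
Let $\Lambda\subset\N_0^s$ be rigid, with $N\ge1$ elements and degree $\mu$, and let $r\ge1$.
\begin{enumerate}
\item There is a rigid set with $rN$ elements in $s+2r$ variables, of degree at most $2^N+\mu$.
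\item If $s\le2r-2$, there is a rigid set with $rN$ elements in $2r$ variables, of degree at most $3rN2^N\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\{\beta_0,\dots,\beta_{N-1}\}$, and take variables $u_1,v_1,\dots,u_r,v_r$. For each $i$ we choose a tuple $y_i$ of $s$ distinct variables, and we fix an integer $M$, as follows.

In case 1, all the $y_i$ equal one tuple of $s$ additional variables, and $M=1$. In case 2, the entries of $y_i$ are taken among the $u_j,v_j$ with $j\ne i$, and $M=rN\mu+1$.

Consider the monomials
\[
X_{ik}=u_i^{M(2^N-2^k)}\,v_i^{M2^k}\,y_i^{\beta_k},\qquad1\le i\le r,\quad0\le k<N .
\]
Their degrees are at most $M2^N+\mu$, which gives the stated bounds.

Let $\gamma_{ik}\in\{-1,0,1\}$ have total sum at most $1$, and suppose that $\prod X_{ik}^{\gamma_{ik}}$ has no negative exponent. Put
\[
s_i=\sum_k\gamma_{ik},\qquad t_i=\sum_k\gamma_{ik}2^k .
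\]
In this product, the exponents of $v_i$ and $u_i$ are
\[
Mt_i+\vartheta_i\qquad\text{and}\qquad M(2^Ns_i-t_i)+\vartheta_i',
\]
where $\vartheta_i$ and $\vartheta_i'$ come from the factors $y_j^{\beta_k}$. These errors vanish in case 1, and in case 2 their moduli are at most $rN\mu<M$. Since $s_i$ and $t_i$ are integers, we get
\[
0\le t_i\le2^Ns_i .
\]
Thus $s_i\ge0$ for every $i$. If $s_i=0$, then $t_i=0$, and this forces $\gamma_{ik}=0$ for all $k$, because the largest power of $2$ present exceeds the sum of the smaller ones.

As $\sum s_i\le1$, either $\gamma=0$, or $\gamma$ is supported on a single copy $i$ and $s_i=1$. In the latter case the exponent vector of the tuple $y_i$ is exactly $\sum_k\gamma_{ik}\beta_k$, since $y_i$ contains neither $u_i$ nor $v_i$. The rigidity of $\Lambda$ now shows that $\gamma$ is a basis vector.

In particular the $X_{ik}$ are distinct, since an equality between two of them would give a forbidden $\gamma$. Their exponents form the required set.
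\end{proof}

\subsection{Proof of Theorem~\ref{finite}}

Let $\Lambda_1=\{e_1\}\subset\N_0^2$, and obtain $\Lambda_r\subset\N_0^{2r}$ from $\Lambda_{r-1}$ by case 2 of Lemma~\ref{amplify}. Then $\Lambda_r$ is rigid and has $r!$ elements. By Lemma~\ref{riesz}, this proves the second assertion.

The degrees $\mu_r$ of these sets satisfy $\mu_r\le3\,r!\,2^{(r-1)!}\mu_{r-1}$. Consequently
\begin{equation}\label{mu}
\log(1+\mu_r)\le C_0\,(r-1)!
\end{equation}
for an absolute constant $C_0$.

By Lemma~\ref{riesz}, every rigid set $\Lambda$ of degree at most $m$ in $n$ variables gives $\lambda(n,m)^2\ge|\Lambda|/4$. In particular $\lambda(n,m)^2\ge n/4$, so we may assume that both $n$ and $m$ exceed a large absolute constant.

Suppose first that $\log m\le n$. Take $N=\lfloor\frac14\log m\rfloor$ and $r=\lfloor n/3\rfloor$, and apply case 1 of Lemma~\ref{amplify} to $\{e_1,\dots,e_N\}$. The result is a rigid set in $N+2r\le n$ variables, of degree at most $2^N+1\le m$, with $rN\ge cn\log m$ elements.

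Suppose now that $\log m>n$. Take $r=\lfloor n/2\rfloor$ and
\[
N=\min\{(r-1)!,\ \lfloor c_1\log m\rfloor\},
\]
where $c_1$ is a small absolute constant. Let $\rho$ be the least positive integer with $\rho!\ge N$. Then $\rho\le r-1$ and $(\rho-1)!\le N$. By \eqref{mu}, any $N$ elements of $\Lambda_\rho$ form a rigid set of degree at most $e^{C_0N}$ in at most $2r-2$ variables.

Case 2 of Lemma~\ref{amplify} turns this into a rigid set in $2r\le n$ variables, of degree at most $3rN2^Ne^{C_0N}$. Since $3r\le\sqrt m$, this degree is at most $m$ when $c_1$ is small enough. The set has $rN\ge c\min\{r!,n\log m\}$ elements. \qed

\medskip

We now assemble a single infinite example. For $j\ge1$, place a copy of $\Lambda_{2^{j-1}}$ on the $2^j$ variables $z_i$ with $2^j\le i<2^{j+1}$. Let $\Lambda_\infty$ be the union of these copies. All its finite subsets are rigid, so
\begin{equation}\label{infty}
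\|\one_{\Lambda_\infty}\|_\M\le2 .
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{general}]
Let $S$ be the $j$th group of variables and $r=2^{j-1}$. By \eqref{mu},
\[
\Delta\big(\log^{-\theta}(1+|\alpha|)\,\one_{\Lambda_\infty}\big)^2\ge\frac{r!}{2r\,(C_0(r-1)!)^{2\theta}}\ge c\,((r-1)!)^{1-2\theta}.
\]
For $\theta<1/2$ the right side is unbounded. In view of \eqref{infty}, this completes statement 3.
\end{proof}

\section{$\ell_1$-multipliers of Dirichlet series}

Bohr's transform $a_{p^\alpha}=c_\alpha(f)$ identifies $H_\infty(B_{c_0})$ isometrically with $\Hi$; see \cite{Bo,HLS}. For $n=p^\alpha$ we have $\Omega(n)=|\alpha|$ and $d(n)=d(\alpha)$, and the two definitions of $\Delta$ agree.

\subsection{Main results}

Let $\Hi^m$ be the subspace of series supported on $\{\Omega(n)=m\}$.

\begin{theorem}\label{dirichlet}
Let $b$ be an arbitrary complex sequence.
\begin{enumerate}
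\item It is an $\ell_1$-multiplier of $\Hi^m$ if and only if $\Delta(b\,\one_{\{\Omega=m\}})<\infty$.
\item The implications \eqref{main} hold for every $\varepsilon>0$, and neither exponent $1/2$ can be lowered.
\item We have
\[
\inf\{\sigma:(b_nn^{-\sigma})\text{ is an $\ell_1$-multiplier of }\Hi\}=\inf\{\sigma:\Delta((b_nn^{-\sigma}))<\infty\}.
\]
\end{enumerate}
Moreover, there is a set $A\subset\N$ satisfying \eqref{fact}.
\end{theorem}

\begin{proof}
The projection onto $\Hi^m$ is contractive, so 1 follows from Theorem~\ref{degree}. Statement 2 is Theorem~\ref{general}. It implies 3, because $\Omega(n)\le\log_2n$ and $d(n)=O(n^\delta)$ for every $\delta>0$.

Finally, let $A=\{p^\alpha:\alpha\in\Lambda_\infty\}$. The inequality in \eqref{fact} is \eqref{infty}. Given $k\ge3$, let $j$ be the largest integer with $2^{j+1}-1\le k$. Then $2^{j-1}>k/8$, and the $j$th group of variables contributes $(2^{j-1})!$ elements to $A\cap\langle p_1,\dots,p_k\rangle$.
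\end{proof}

\subsection{Bohr's absolute convergence problem for arbitrary sets}

For a finite set $A\subset\{2,3,\dots\}$, let $\Sid(A)$ be the least constant with $\sum|a_n|\le\Sid(A)\|D\|_\infty$ for all $D$ supported on $A$. The polynomials supplied by \eqref{ksz} can be taken with support in $A$. Hence the proof of Theorem~\ref{degree} gives, for $A\subset[2,x]$,
\begin{equation}\label{sid}
\frac{c\,\Delta(\one_A)}{\sqrt{\log(1+\log_2x)}}\le\Sid(A)\le e\,(\log_2x)\,\max_{n\le x}d(n)^{1/2}\,\Delta(\one_A).
\end{equation}

For an infinite set $A\subset\{2,3,\dots\}$, let $S(A)$ be the supremum of $\sigma_a(D)-\sigma_u(D)$ over the series $D$ supported on $A$ with finite $\sigma_u(D)$. Here $\sigma_a$ and $\sigma_u$ are the abscissas of absolute and uniform convergence.

\begin{corollary}\label{strip}
For every such $A$,
\[
S(A)=\limsup_{x\to\infty}\frac1{2\log x}\,\log\max_P\frac{|A\cap[2,x]\cap\langle P\rangle|}{|P|}.
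\]
\end{corollary}

\begin{proof}
Call the right side $\sigma_0$, and note that $\sigma_0\ge0$. For $\tau>\sigma_0$,
\[
\Delta(n^{-\tau}\one_A)\le\sum_{k\ge1}2^{-k\tau}\Delta(\one_{A\cap[2,2^{k+1}]})<\infty .
\]
By Theorem~\ref{dirichlet}, $n^{-\tau}\one_A$ is therefore a multiplier for every $\tau>\sigma_0$. The translate $D(\cdot+\sigma)$ belongs to $\Hi$ whenever $\sigma>\sigma_u(D)$. This gives $S(A)\le\sigma_0$.

Conversely, let $\tau>S(A)$. Every $D\in\Hi$ has $\sigma_u(D)\le0$, by a theorem of Bohr \cite{Bo2}. So $\sum|a_n|n^{-\tau}<\infty$ for all $D\in\Hi$ supported on $A$. The closed graph theorem gives $\Sid(A\cap[2,x])=O(x^\tau)$, and \eqref{sid} yields $\sigma_0\le\tau$.
\end{proof}

For the set of all integers $n\ge2$ and for $\{\Omega=m\}$, the formula returns the values $1/2$ and $(m-1)/(2m)$ of Bohnenblust and Hille \cite{BH}.

As a further example, fix $0<\theta<1$, and let $A$ consist of the integers $n$ having a prime factor $p\ge n^\theta$. Each prime $p$ plays this role for at most $\min(x,p^{1/\theta})/p\le x^{1-\theta}$ integers $n\le x$. So the maximum in the corollary is at most $x^{1-\theta}$.

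In the other direction, let $P$ be the set of primes up to $2x^\theta$. Count the products $pk$ with $x^\theta<p\le2x^\theta$, with $k\le x^{1-\theta}/2$, and with $k$ free of prime factors above $x^\theta$. By Dickman's theorem, a positive proportion of the integers $k\le x^{1-\theta}/2$ qualify. Thus the maximum has order $x^{1-\theta}$, and $S(A)=(1-\theta)/2$.

The same estimates determine the Bohr radius of an arbitrary set $\Lambda$ of nonzero multi-indices. Let $K(\Lambda)$ be the supremum of those $r\le1$ for which $\sum|c_\alpha(f)|r^{|\alpha|}\le\|f\|_\infty$ whenever $f$ has spectrum in $\Lambda\cup\{0\}$.

\begin{corollary}
Put $\Delta_m=\Delta(\one_{\Lambda\cap\{|\alpha|=m\}})$ and $\kappa=\min\{1,\inf_m\Delta_m^{-1/m}\}$. Then $c\kappa\le K(\Lambda)\le C\kappa$.
\end{corollary}

\begin{proof}
Testing on the polynomials from \eqref{ksz} gives $K(\Lambda)^m\Delta_m\le C\sqrt{\log(m+1)}$ for every $m$. This is the upper bound.

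For the lower bound, assume that $\kappa>0$ and $\|f\|_\infty\le1$. Wiener's one-variable inequality, applied on complex lines, shows that each homogeneous part of $f$ of positive degree has norm at most $1-|c_0|^2\le2(1-|c_0|)$. By Theorem~\ref{degree},
\[
\sum_{\alpha\ne0}|c_\alpha(f)|(c\kappa)^{|\alpha|}\le2(1-|c_0|)\sum_{m\ge1}e\,m\,(\sqrt2\,c)^m\le1-|c_0|,
\]
provided that $c$ is small enough.
\end{proof}

For $\Lambda=\N_0^n\setminus\{0\}$ and $n\ge2$, this recovers the order $\sqrt{(\log n)/n}$ found in \cite{DFOOS}.

\end{document}
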